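# Tighter Bounds for Differentially Private Stable Matching and Market Clearing

Claude

*Autonomous unpublished manuscript*

## Abstract

In private stable matching, students must be assigned to $m$ schools without revealing any student's preferences or scores. Some seats must then stay empty. The mechanism of Kannan, Morgenstern, Roth and Wu (SODA 2015) may leave $\tilde O(\sqrt m/\epsilon)$ seats empty at each school, so it applies only when capacities grow polynomially with the number of schools.

We show that logarithmic capacities suffice, for arbitrary preferences. For scores in a polynomial range, we give polynomial-time mechanisms with two guarantees. Under $(\epsilon,\delta)$-privacy, only $O(\epsilon^{-1}\log m\log(1/\delta))$ seats per school are lost. Under pure privacy, capacity $O(\epsilon^{-1}\log m)$ suffices to lose only a small constant fraction of the seats, and we prove that this capacity is necessary. Our mechanisms run noisy deferred acceptance and resemble the private peeling method for core decomposition. They also determine, up to logarithmic factors, the supply needed for private maximum-weight matching.

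## 1 Introduction

Stable matching [GS62] is the standard way of assigning students to schools and doctors to hospitals. Its outcome can be announced as a list of admission *cutoffs*, one per school [AL16]. The inputs, which are preference lists and scores, are confidential, and the outcome is very sensitive to them. One additional student can start a chain of displacements that changes every cutoff.

A student's assignment has to depend on her own data, so differential privacy [DMNS06] cannot be required of the whole matching. The accepted requirement is *joint* differential privacy [KPRU14]: the assignments of all other students, taken together, should reveal little about her. It suffices to publish differentially private cutoffs and let each student attend her favorite school whose cutoff she meets. Accuracy is measured by the *slack*, the number of seats a school may leave empty while turning students away.

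Kannan, Morgenstern, Roth and Wu [KMRW15] introduced this problem. They ran deferred acceptance with a private counter at each school and obtained slack $\tilde O(\sqrt m/\epsilon)$. They avoid the polynomial dependence on $m$ only for short preference lists, and we know of no later improvement. For a market with about $n$ seats and $n$ students, the guarantee is vacuous once $m$ exceeds $n^{2/3}$.

There is also a polynomial gap in the version with prices. Hsu, Huang, Roth, Roughgarden and Wu [HHR+14] showed that $\tilde O(1/(\epsilon\eta^3))$ copies of each good suffice to find a matching of weight $\mathrm{OPT}-\eta n$ privately, and that $\Omega(1/\sqrt\eta)$ copies are necessary. Huang and Zhu [HZ18] achieve supply $\tilde O(\sqrt m/(\epsilon\eta))$, which brings back the factor $\sqrt m$. This leads to the following question.

> *How large must the capacities be for a market with arbitrary preferences to be cleared privately? In particular, must they grow polynomially with the number of schools?*

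### 1.1 Our contributions

We show that the required capacity is logarithmic in $m$. Below, scores take $J$ possible values. Table 1 compares the bounds.

**Lower bounds.** The first bound is the one our mechanisms approach. The second shows that the factor $\sqrt m$ is unavoidable if intermediate outcomes are released.

- *Any mechanism* (Theorem 4). Joint privacy requires slack $\Omega(\epsilon^{-1}\log\min\{m,\epsilon/\delta\})$.
- *Incremental mechanisms* (Theorem 5). If schools open one at a time and a matching is released after each opening, then the slack is $\Omega(\sqrt m)$.

**Upper bounds.** Our mechanisms publish only the final cutoffs.

- *Approximate privacy* (Theorem 1). Slack $O(\epsilon^{-1}\log(mJ)\log(1/\delta))$ is achievable for all capacities.
- *Pure privacy* (Theorem 2). The slack is at most an $\eta$ fraction of the capacity at every school of capacity $\Omega(\epsilon^{-1}\eta^{-2}\log(mJ))$.
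- *Maximum-weight matching* (Theorem 3). Supply $\tilde O(1/(\epsilon\eta))$ suffices for weight $(1-\eta)\mathrm{OPT}$, up to an inverse polynomial additive term. This supply is optimal up to logarithmic factors.

The stable matchings are also nearly optimal for both sides of the market (Lemma 4).

For $J=\mathrm{poly}(m)$ and constant $\eta$, the capacity needed under pure privacy is therefore $\Theta(\epsilon^{-1}\log m)$. Two smaller gaps remain open: a factor $\log(1/\delta)$ in Theorem 1 and a factor $1/\eta$ in Theorem 2.

| Problem | Privacy | Capacity or supply | Citation |
|---|---|---|---|
| Stable matching, slack $\eta C$ | $(\epsilon,\delta)$ | $\tilde O(\sqrt m/(\epsilon\eta))$ | [KMRW15] |
| | $(\epsilon,\delta)$ | $O(\log(mJ)\log(1/\delta)/(\epsilon\eta))$ | Theorem 1 |
| | $\epsilon$ | $O(\log(mJ)/(\epsilon\eta^2))$ | Theorem 2 |
| | $(\epsilon,\delta)$ | $\Omega(\log\min\{m,\epsilon/\delta\}/(\epsilon\eta))$ | Theorem 4 |
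| Weight $\mathrm{OPT}-\eta n$ | $\epsilon$ | $\tilde O(1/(\epsilon\eta^3))$ and $\Omega(1/\sqrt\eta)$ | [HHR+14] |
| | $(\epsilon,\delta)$ | $\tilde O(\sqrt m/(\epsilon\eta))$ | [HZ18] |
| | $\epsilon$ | $\tilde O(1/(\epsilon\eta^2))$ | Theorem 3 |
| | $(\epsilon,\delta)$ | $\tilde\Theta(1/(\epsilon\eta))$ | Theorems 3, 6 |

*Table 1. Bounds for constant success probability. Tildes hide polylogarithmic factors.*

### 1.2 Technical overview

**Lower bounds.** The first is a packing argument [HT10]: a small group of strong students can displace others at any one of $m$ schools. The second encodes one inner product query per school. It adapts the query graphs of Henzinger, Sricharan and Zhu [HSZ24].

**Upper bounds.** Our mechanisms resemble the core decomposition mechanism of [HSZ24]. The $k$-core is found by *peeling*, which repeatedly deletes a vertex whose degree is too small and so lowers the degrees of others. Their mechanism runs this exact process, however long it takes, with an independent noisy counter at each vertex. It is private because an edge is charged only once across all counters. It is accurate because errors in the counters do not accumulate.

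Deferred acceptance is also a peeling process. A school whose enrollment is too small lowers its cutoff, and this lowers the enrollments of others. Three points need attention in making it private.

(a) An edge disappears with its first endpoint, but a student can pass through all $m$ schools. This is the source of the $\sqrt m$ in [KMRW15]. To charge her only once, we attach the noise of a counter to the school's *cutoff level* instead of to time. The outcome then does not depend on the order of peeling, so the privacy proof for a given student may use an order designed for her. We examine her current school only when no other school can move. If that school is full, the whole process ends. Thus she takes part in at most one test with the answer "full".

(b) Only comparisons with a threshold are needed. We can therefore use one independent noise variable per level, where [HSZ24] uses tree-based counters. The slack is then about twice the largest noise.

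(c) The analysis gives a pure privacy bound in one direction, and subsampling the students supplies the other. We must then show that cutoffs computed from the sample also clear the full market. A union bound over all cutoff vectors would cost a polynomial in $m$. We use the freedom of order again, so that only $J+1$ vectors per school matter.

**Related work.** Private counters were used for allocation in [HHR+14, KMRW15], before [HSZ24]. Dhulipala, Li and Liu [DLL23] compute cores with one sparse vector instance per vertex, which relies on an edge having two fixed endpoints. Private unweighted matchings are studied in [DLLZ25].

Several of our ingredients are known.

- Bounding the privacy loss by a sum of stopping probabilities is due to Gupta et al. [GLM+10]. See also [KMS21].
- Turning one-sided privacy into pure privacy by subsampling is due to Ghazi et al. [GKK+24].
- The fixed-point and cutoff descriptions of deferred acceptance, which underlie Lemmas 1 and 4, are classical [HM05, AL16]. So is reordering proposals to analyze a single participant [DF81].

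The new step is to choose the noise and the order so that the stopping argument applies to a student who moves arbitrarily often.

## 2 Preliminaries

Throughout, $0<\epsilon\le1$ and $0<\beta\le 1/2$. Vectors are compared coordinatewise.

**Stable matching.** A *market* has $n$ students and $m$ schools. School $j$ has a public integer capacity $C_j\ge1$. Student $i$ has a strict ranking of the schools she finds acceptable, and prefers these to being unmatched. She has a score $s_{ij}\in\{0,\dots,J-1\}$ at each of them. Scores at the same school are distinct. This can be enforced by breaking ties by index, which multiplies $J$ by $n$. A *null* student finds no school acceptable.

A *matching* assigns each student to an acceptable school or to none, and respects the capacities. It is *$\alpha$-stable*, for $\alpha=(\alpha_1,\dots,\alpha_m)$, if the following holds. Whenever a student prefers school $j$ to her assignment, $j$ has at least $C_j-\alpha_j$ students, all with higher scores than hers.

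We write $\alpha$ as a number when all its entries are equal. Ordinary stability is the case $\alpha=0$. The notion of [KMRW15] is the case $\alpha_j=\eta C_j$.

**Cutoffs.** For $p\in\{0,\dots,J\}^m$, let $\chi_i(p)$ be student $i$'s favorite acceptable school $j$ with $s_{ij}\ge p_j$, or $\bot$ if there is none. The *demand* $D_j(p)$ is the number of students with $\chi_i(p)=j$. We call $p$ *$\alpha$-clearing* if, for every $j$,
$$D_j(p)<C_j,\qquad\text{and}\qquad D_j(p)>C_j-\alpha_j\ \text{ if }p_j>0.$$

To compute such cutoffs privately, we use only three properties of the choice functions.

- **(P1)** If $\chi_i(p)=j$, $q\ge p$ and $q_j=p_j$, then $\chi_i(q)=j$. In particular, $D_j(q)\ge D_j(p)$ for such $p$ and $q$.
- **(P2)** If $p_j=J$, then nobody chooses $j$.
- **(P3)** Lowering one cutoff by one changes the choice of at most one student.

**Differential privacy.** Two markets are *neighboring* if one is obtained from the other by replacing a null student $i$ with an arbitrary student. We denote such a pair by $x$ and $x+i$. An arbitrary change to one student's ranking and scores consists of two such steps.

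A mechanism $\mathcal M$ is *$(\epsilon,\delta)$-differentially private* if
$$\Pr(\mathcal M(x)\in E)\le e^\epsilon\Pr(\mathcal M(x')\in E)+\delta$$
for all neighboring $x,x'$, in either order, and all events $E$. We omit $\delta$ when it is zero. A mechanism is *jointly* private if this holds for all events that depend only on the assignments of the students other than the one who differs. If $p$ is private, then the assignment $(\chi_i(p))_i$ is jointly private with the same parameters, by post-processing [HHR+14].

**Fact 1** (Group privacy). *If $x$ and $x'$ are joined by $k$ neighboring steps, then $\Pr(\mathcal M(x)\in E)\le e^{k\epsilon}(\Pr(\mathcal M(x')\in E)+\delta/\epsilon)$. Under joint privacy, this holds for events that depend only on the assignments of the unchanged students.*

**Noise and concentration.** A *logistic* variable $N$ of scale $b$ has $\Pr(N\ge z)=1/(1+e^{z/b})$. Hence $\Pr(|N|>b\Lambda)\le2e^{-\Lambda}$.

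**Fact 2** (Chernoff–Bernstein). *Let $Y$ be binomial with mean $\mu$. With probability at least $1-2e^{-\Lambda}$, we have $\mu-\sqrt{2\mu\Lambda}\le Y\le\mu+\sqrt{2\mu\Lambda}+\Lambda$, and consequently $|\sqrt Y-\sqrt\mu|\le\sqrt{2\Lambda}$.*

## 3 Stable matching via private peeling

This section gives the mechanism and proves the following guarantee.

**Theorem 1.** *For $0<\delta\le1/2$, there is an $(\epsilon,\delta)$-differentially private mechanism that returns cutoffs $p$ such that:*

- *it runs in time polynomial in $n$, $m$ and $J$, and*
- *with probability at least $1-\beta$, the cutoffs are $\alpha$-clearing and induce an $\alpha$-stable matching, where*
$$\alpha=\frac4\epsilon\ln\frac e\delta\,\ln\frac{2mJ}\beta+2.$$

Each school starts by admitting nobody. It lowers its cutoff whenever its noisy enrollment is below a public target.

> **Algorithm 1** (Peeling with targets $t_1,\dots,t_m$ and scale $b$)
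>
> 1. Draw independent logistic variables $N_{j,s}$ of scale $b$, for $j\in[m]$ and $s\in[J]$.
> 2. Say that school $j$ is *short* at $p$ if $p_j>0$ and $D_j(p)+N_{j,p_j}<t_j$.
> 3. Set $p\gets(J,\dots,J)$. While some school $j$ is short at $p$, set $p_j\gets p_j-1$.
> 4. Return $p$.

The loop runs at most $mJ$ times. The variable $N_{j,s}$ is reused for as long as school $j$ stays at level $s$. We call a vector *settled* if no school is short at it.

**Lemma 1.** *Fix the noise.*

1. *In whatever order short schools are chosen, Algorithm 1 returns the greatest settled vector.*
2. *Suppose that school $j$ instead starts at level $s$ and never moves. Then the process ends at the greatest vector $q$ with $q_j=s$ at which no school other than $j$ is short. We denote this vector by $p^{j,s}$.*

*Proof.* Let $q$ be settled. We show that $p\ge q$ throughout the run. This holds initially. Suppose that $p\ge q$ and that school $k$ is short at $p$. If $p_k=q_k$, then $D_k(q)\le D_k(p)$ by (P1), so $k$ would be short at $q$. Hence $p_k>q_k$, and lowering $p_k$ preserves $p\ge q$. The final vector is settled, so it is the greatest one. The second statement follows by the same argument with $k\ne j$. ∎

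### 3.1 Privacy

Fix neighboring markets $x$ and $x+i$. By Lemma 1, we may analyze any order of peeling. To *test* a school with a positive cutoff is to ask whether it is short. In both markets we use the following order, which is defined by the choice function $\chi_i$ of the added student.

1. At the current vector $p$, let $k=\chi_i(p)$. Test the schools other than $k$ that have positive cutoffs, in order of index. If one is short, lower its cutoff and restart this step.
2. If none is short, and $k=\bot$ or $p_k=0$, stop.
3. Otherwise test $k$. We call this test *critical*. If $k$ is short, lower its cutoff and return to step 1. If it is not, stop.

The run stops only at a settled vector, so it returns the output of Algorithm 1. Its *transcript* is the sequence of test results. The transcript determines the tests performed, the vectors visited and the output, in the same way in both markets.

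**Observation 1.** *The following holds for every transcript.*

1. *A non-critical test imposes the same condition on the noise in both markets.*
2. *A critical test with the answer "not short" ends the run.*
3. *The noise variable read by a critical test is read by no other test.*

*Proof.* Student $i$ contributes only to the demand of $\chi_i(p)$, which gives the first statement. The second holds by construction.

For the third, consider a critical test of $k$ at $p$. Afterwards, either the run stops or $k$ leaves level $p_k$ for good. So no later test reads $N_{k,p_k}$. An earlier test reading this variable would take place at some $q\ge p$ with $q_k=p_k$. By (P1), $\chi_i(q)=k$, so that test would be critical too. But then no later test could read the variable, a contradiction. ∎

**Lemma 2.** *Let $P$ and $P'$ be the output distributions of Algorithm 1 on $x$ and $x+i$, and let $\xi=e^{1/b}-1$. For every event $E$ and every $\lambda>0$,*
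$$P'(E)\le(1+\xi)P(E)\qquad\text{and}\qquad P(E)\le e^{\xi(\lambda+1)}P'(E)+e^{-\lambda}.$$

*Proof.* The output is a function of the transcript, so it suffices to prove both bounds for transcripts. We use $P$ and $P'$ for their distributions as well.

Fix a complete transcript $\pi$. Suppose its $r$th critical test concerns school $k$ at vector $p$. With $D$ denoting demand in $x$, let
$$h_r=\Pr\big(N\ge t_k-D_k(p)\big),\qquad h_r'=\Pr\big(N\ge t_k-D_k(p)-1\big).$$
These are the probabilities of the answer "not short" in the two markets. For logistic noise, the odds $h_r'/(1-h_r')$ equal $1+\xi$ times the odds $h_r/(1-h_r)$. Therefore
$$\frac{1-h_r'}{1-h_r}=\frac1{1+\xi h_r},\qquad \frac{h_r'}{h_r}=\frac{1+\xi}{1+\xi h_r}.$$

The transcript equals $\pi$ exactly when each noise variable satisfies the conditions that $\pi$ imposes on it. The variables are independent. By Observation 1, those read by non-critical tests contribute the same factor in both markets, and each critical test contributes a separate factor. At most one critical test has the answer "not short". Hence, for some $a\in\{0,1\}$,
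$$P'(\pi)=P(\pi)\cdot\frac{(1+\xi)^a}{\prod_r(1+\xi h_r)}.$$
Writing $H(\pi)=\sum_r h_r$, we obtain
$$e^{-\xi H(\pi)}P(\pi)\le P'(\pi)\le(1+\xi)P(\pi).\tag{1}$$
The upper bound proves the first claim.

It remains to show that $P(H>\lambda+1)\le e^{-\lambda}$. Follow the run on $x$ and maintain a number $M$, initially 1. At the $r$th critical test, multiply $M$ by $e^{h_r}$ if the answer is "short", and by 0 otherwise.

The variable read by this test has not been read before. So, given the past, the expected multiplier is $(1-h_r)e^{h_r}\le1$. Thus $M$ is a nonnegative supermartingale. By Ville's maximal inequality, it ever exceeds $e^\lambda$ with probability at most $e^{-\lambda}$.

If $H>\lambda+1$, then $M>e^\lambda$ just before the last critical test, since every $h_r\le1$. This proves the tail bound. The second claim follows by applying the lower bound in (1) to the transcripts with $H\le\lambda+1$. ∎

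### 3.2 Accuracy

A wrong decision at one school can start a long chain of moves elsewhere. As in [HSZ24], the final error is nevertheless bounded in terms of the largest error of a single counter.

**Lemma 3.** *Suppose that $|N_{j,s}|\le\nu$ for all $j,s$, and that $t_j=B_j-\nu-1$ for real numbers $B_j$. Then the output $p$ satisfies, for every $j$:*

1. *if $p_j<J$, then $D_j(p)<B_j$;*
2. *if $p_j>0$, then $D_j(p)\ge B_j-2\nu-1$.*

*Proof.* Just before $j$ last lowered its cutoff, it was short, so its demand was less than $t_j+\nu=B_j-1$. That step raised its demand by at most one, by (P3). Later steps did not raise it, by (P1). This proves the first statement. For the second, $j$ is not short at $p$, so $D_j(p)\ge t_j-\nu$. ∎

Next we pass from cutoffs to matchings. The second statement below is the property called *school dominance* in [KMRW15].

**Lemma 4.** *Let $p$ be $\alpha$-clearing, and let $\mu$ assign each student $i$ to $\chi_i(p)$.*

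1. *$\mu$ is an $\alpha$-stable matching.*
2. *Let $\mu'$ be any stable matching. Each school $j$ scores every student it has in $\mu$ above every student it has only in $\mu'$.*
3. *Let $\mu'$ be any stable matching for integer capacities $0\le C_j'\le\max\{0,C_j-\alpha_j\}$. Every student weakly prefers $\mu$ to $\mu'$.*

*Proof.* The capacities are respected by definition. If $i$ prefers $j$ to her assignment, then $s_{ij}<p_j$. So $p_j>0$, and $j$ has more than $C_j-\alpha_j$ students, all with scores at least $p_j$. This proves the first statement.

For any cutoffs $q,q'$ and $U=\{j:q_j>q_j'\}$, we have
$$\sum_{j\in U}D_j(q)\le\sum_{j\in U}D_j(q').\tag{2}$$
Indeed, a student who chooses a school of $U$ at $q$ can still attend it at $q'$, and she gains no option outside $U$.

Given a stable matching $\mu'$, define $p_j'=J$ if $j$ has capacity zero. Otherwise let $p_j'$ be the lowest admitted score if $j$ is full, and 0 if it is not. By stability, $\mu'$ assigns each $i$ to $\chi_i(p')$.

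For the second statement, let $U=\{j:p_j'>p_j\}$. Every $j\in U$ is full in $\mu'$, so $D_j(p')=C_j>D_j(p)$. By (2), $U$ is empty, that is, $p'\le p$. A student who chooses $j$ at $p'$ but not at $p$ must then have a score below $p_j$.

For the third, let $U=\{j:p_j>p_j'\}$. Every $j\in U$ has $p_j>0$ and $C_j'>0$, so $D_j(p)>C_j-\alpha_j\ge C_j'\ge D_j(p')$. By (2), $p\le p'$. Every option available at $p'$ is therefore available at $p$. ∎

*Proof of Theorem 1.* Let $\xi=\epsilon/\ln(e/\delta)$ and $b=1/\ln(1+\xi)\le2/\xi$. Let $\nu=b\ln(2mJ/\beta)$, and run Algorithm 1 with $t_j=C_j-\nu-1$. Lemma 2 with $\lambda=\ln(1/\delta)$ gives privacy.

With probability at least $1-\beta$, all noise variables are at most $\nu$ in absolute value. Then Lemma 3 and (P2) show that $p$ is $(2\nu+2)$-clearing, and $2\nu+2\le\alpha$. Lemma 4 gives stability. ∎

### 3.3 Modification for pure privacy

The first inequality of Lemma 2 has no additive term. We combine it with subsampling, following [GKK+24].

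**Theorem 2.** *Let $\Lambda=\ln(4m(J+1)/\beta)$. There is an $\epsilon$-differentially private mechanism that returns cutoffs $p$ such that:*

- *it runs in time polynomial in $n$, $m$ and $J$, and*
- *with probability at least $1-\beta$, the cutoffs are $\alpha$-clearing and induce an $\alpha$-stable matching, where*
$$\alpha_j=8\sqrt{C_j\Lambda/\epsilon}+8\Lambda/\epsilon.$$

*In particular, for $0<\eta\le1$, we have $\alpha_j\le\eta C_j$ whenever $C_j\ge256\Lambda/(\epsilon\eta^2)$.*

The mechanism keeps each student independently with probability $\rho=1-e^{-\epsilon}\ge\epsilon/2$, and replaces the others with null students. It then runs Algorithm 1 on the sample, with
$$b=\frac1{\ln2},\qquad \nu=b\Lambda,\qquad B_j=\Big(\sqrt{\rho C_j}-\sqrt{2\Lambda}\Big)_+^2,\qquad t_j=B_j-\nu-1,$$
where $z_+=\max\{z,0\}$. The resulting cutoffs apply to all students, sampled or not.

We write $D$ for demand in the full market and $\hat D$ for demand in the sample. The vectors $p^{j,s}$ of Lemma 1 now refer to the sample.

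**Lemma 5.** *Fix the noise and a school $j$.*

1. *The output $p$ equals $p^{j,s}$ for $s=p_j$.*
2. *For each fixed $s$, conditioned on $p^{j,s}=q$, the count $\hat D_j(q)$ is binomial with parameters $D_j(q)$ and $\rho$.*

*Proof.* Let $s=p_j$. By Lemma 1, $p^{j,s}\ge p$. By (P1), $\hat D_j(p^{j,s})\ge\hat D_j(p)$, so $j$ is not short at $p^{j,s}$. Thus $p^{j,s}$ is settled, which gives $p^{j,s}\le p$.

For the second statement, let $A$ be the set of students in the full market who choose $j$ at $q$. By Lemma 1, the event $p^{j,s}=q$ is determined by which schools other than $j$ are short at the vectors $q'\ge q$ with $q_j'=s$. At all these vectors, every student of $A$ chooses $j$, by (P1). The event therefore depends only on the sampling of students outside $A$. Finally, $\hat D_j(q)$ is the number of sampled students in $A$. ∎

*Proof of Theorem 2.* For privacy, consider $x$ and $x+i$, and fix the sampling of all students other than $i$. Let $P$ and $P'$ be the output distributions without and with $i$ in the sample. The mechanism has distribution $P$ on $x$, and $(1-\rho)P+\rho P'$ on $x+i$. Lemma 2 with $\xi=1$ gives $0\le P'\le2P$. Hence
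$$e^{-\epsilon}P\le(1-\rho)P+\rho P'\le(1+\rho)P\le e^\epsilon P.$$
Averaging over the sampling of the other students proves privacy.

For accuracy, all noise variables are at most $\nu$ in absolute value with probability at least $1-\beta/2$. Apply Fact 2 and Lemma 5 to each of the $m(J+1)$ pairs $(j,s)$. With probability at least $1-\beta/2$, the counts $Y_j=\hat D_j(p)$ satisfy
$$\Big|\sqrt{Y_j}-\sqrt{\rho D_j(p)}\Big|\le\sqrt{2\Lambda}\quad\text{for all }j.\tag{3}$$
Assume that both events hold.

If $p_j=J$, then $Y_j=D_j(p)=0$. Otherwise Lemma 3 gives $Y_j<B_j$, so $B_j>0$, and (3) gives $D_j(p)<C_j$. In both cases $Y_j\le\rho C_j$.

Now let $p_j>0$. Lemma 3 gives $Y_j\ge B_j-2\nu-1>B_j-4\Lambda$. We apply the inequality $(u-w)_+^2\ge u^2-2uw$, valid for $u,w\ge0$, first to (3) and then to $B_j$:
$$\rho D_j(p)\ \ge\ Y_j-2\sqrt{2\Lambda\rho C_j}\ >\ \rho C_j-4\sqrt{2\Lambda\rho C_j}-4\Lambda.$$
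Dividing by $\rho\ge\epsilon/2$ gives $D_j(p)>C_j-\alpha_j$. Lemma 4 gives stability. ∎

### 3.4 Further applications

The privacy and clearing guarantees above used only (P1)–(P3), so they also apply to prices. In *maximum-weight matching*, there are $C_j$ copies of each good $j\in[m]$. Each of $n$ buyers receives at most one good and has private values $v_{ij}\in[0,1]$. A null buyer has all values zero. Let $\mathrm{OPT}$ be the largest total value of a feasible allocation.

**Theorem 3.** *Let $0<\eta,\gamma\le1$, $0<\delta\le1/2$ and $L=\log(nm/(\beta\gamma))$. There are jointly private mechanisms, running in time polynomial in $n$, $m$ and $1/\gamma$, that with probability at least $1-\beta$ return a feasible allocation of value at least $(1-\eta)\mathrm{OPT}-\gamma$. It suffices that every supply is at least a large enough constant times:*

- *$L\log(1/\delta)/(\epsilon\eta)$, for $(\epsilon,\delta)$-joint privacy;*
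- *$L/(\epsilon\eta^2)$, for $\epsilon$-joint privacy.*

Appendix A contains the proof and a nearly matching lower bound.

## 4 Lower bounds for stable matching

We begin with a bound for all jointly private mechanisms, whether or not they publish cutoffs. We assume $\alpha<C$, since otherwise the empty matching is $\alpha$-stable.

**Theorem 4.** *Let $0\le\alpha<C$. Suppose that an $(\epsilon,\delta)$-jointly private mechanism returns an $\alpha$-stable matching with probability at least $1/2$ on every market with $m$ schools of capacity $C$, $n=(m+1)C$ students and $J=2C$. Then*
$$\alpha+1\ \ge\ \frac1\epsilon\ln\frac1{2/m+2\delta/\epsilon}.$$

*Proof.* Let $k=\lfloor\alpha\rfloor+1\le C$. In the market $x$, each school has $C$ *local* students, who find only that school acceptable and have scores $0,\dots,C-1$. All other students are null. Obtain $x_j$ by replacing $k$ null students with students who find only $j$ acceptable and outscore its local students.

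Let $E_j$ be the event that $j$ admits at most $C-k$ local students, while every other school admits more than $C-k$. These events are disjoint and depend only on the local students.

Every $\alpha$-stable matching of $x_j$ lies in $E_j$. Indeed, if $j$ admits a local student, it must admit all $k$ new ones. Every other school admits at least $C-\alpha>C-k$ of its local students.

Some $E_j$ has probability at most $1/m$ on input $x$. Fact 1 then gives $1/2\le e^{k\epsilon}(1/m+\delta/\epsilon)$, which rearranges to the claim. ∎

An *incremental* mechanism returns, for every $k\in[m]$, a matching of the market restricted to schools $1,\dots,k$. Algorithm 1 passes through such matchings if it always peels the short school of smallest index. We show that they cannot be released privately with small slack, even though the last one can.

**Theorem 5.** *Fix constants $\epsilon>0$ and $0<\delta<1/20$. Suppose that an incremental mechanism is $(\epsilon,\delta)$-jointly private and that, on every market, all its matchings are $\alpha$-stable with probability at least $9/10$. Then $\alpha=\Omega(\sqrt m)$.*

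We use the following consequence of Theorem 4.1 of [De12]. The version for $0/1$ queries is derived in [HSZ24].

**Fact 3.** *For such $\epsilon$ and $\delta$, there are constants $a,c>0$ for which the following holds for all large $d$. No $(\epsilon,\delta)$-differentially private mechanism on datasets $X\in\{0,1\}^d$, given $\lceil ad\rceil$ uniformly random queries $Q\in\{0,1\}^d$, estimates every $\langle Q,X\rangle$ within $c\sqrt d$ with probability at least $9/10$ for all $X$.*

**Query markets.** Given queries $Q^{(1)},\dots,Q^{(m)}$, create $m$ schools of capacity $d$.

1. For each $i\in[d]$ there is a *secret* student, who is null if $X_i=0$. Otherwise she finds school $k$ acceptable exactly when $Q^{(k)}_i=1$, prefers schools of larger index, and has score $d-1+i$.
2. Each school has $d$ *filler* students, who find only that school acceptable and have scores $0,\dots,d-1$.

**Lemma 6.** *Consider an $\alpha$-stable matching of the market restricted to schools $1,\dots,k$, and let $f_k$ be the number of fillers that school $k$ admits. Then $d-f_k$ is within $\alpha$ of $y=\langle Q^{(k)},X\rangle$.*

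*Proof.* Exactly $y$ secret students find school $k$ acceptable, and it is their first choice in the restricted market. If $f_k>0$, they are all admitted, so $f_k\le d-y$. This also holds if $f_k=0$. If $f_k<d$, a filler is turned away, so $y+f_k\ge d-\alpha$. This also holds if $f_k=d$. ∎

**Analysis.** Neighboring datasets give neighboring markets that differ in a secret student. By joint privacy, $(d-f_k)_{k\in[m]}$ is an $(\epsilon,\delta)$-differentially private function of $X$. By Lemma 6, it answers all $m$ queries within $\alpha$ with probability at least $9/10$. Taking $d=\lfloor m/a\rfloor$ in Fact 3 gives $\alpha>c\sqrt d$, which proves Theorem 5. ∎

## References

- [AL16] E. Azevedo, J. Leshno. A supply and demand framework for two-sided matching markets. *J. Political Economy*, 2016.
- [De12] A. De. Lower bounds in differential privacy. TCC 2012.
- [DF81] L. Dubins, D. Freedman. Machiavelli and the Gale–Shapley algorithm. *Amer. Math. Monthly*, 1981.
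- [DLL23] L. Dhulipala, G. Z. Li, Q. C. Liu. Near-optimal differentially private $k$-core decomposition. 2023.
- [DLLZ25] M. Dinitz, G. Z. Li, Q. C. Liu, F. Zhou. Differentially private matchings. 2025.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [GKK+24] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. ICML 2024.
- [GLM+10] A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. SODA 2010.
- [GS62] D. Gale, L. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly*, 1962.
- [HHR+14] J. Hsu, Z. Huang, A. Roth, T. Roughgarden, Z. S. Wu. Private matchings and allocations. STOC 2014.
- [HM05] J. Hatfield, P. Milgrom. Matching with contracts. *Amer. Economic Review*, 2005.
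- [HSZ24] M. Henzinger, A. R. Sricharan, L. Zhu. Tighter bounds for local differentially private core decomposition and densest subgraph. arXiv:2402.18020, 2024.
- [HT10] M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
- [HZ18] Z. Huang, X. Zhu. Near optimal jointly private packing algorithms via dual multiplicative weight update. SODA 2018.
- [KMRW15] S. Kannan, J. Morgenstern, A. Roth, Z. S. Wu. Approximately stable, school optimal, and student-truthful many-to-one matchings (via differential privacy). SODA 2015.
- [KMS21] H. Kaplan, Y. Mansour, U. Stemmer. The sparse vector technique, revisited. COLT 2021.
- [KPRU14] M. Kearns, M. Pai, A. Roth, J. Ullman. Mechanism design in large games: incentives and privacy. ITCS 2014.

## A Maximum-weight matching

A small price cut can attract many buyers at once, which would violate (P3). We avoid this by passing each cut on to one buyer at a time.

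*Proof of Theorem 3.* Let $K=\lceil2n/\gamma\rceil$ and $J=nK$, and number the buyers $0,\dots,n-1$. At level $s$, buyer $i$ is quoted the price
$$\pi_i(s)=\frac1K\Big\lfloor\frac{s+i}n\Big\rfloor.$$
Let $\chi_i(p)$ be the good of smallest index that maximizes $v_{ij}-\pi_i(p_j)$, if this maximum is positive, and $\bot$ otherwise.

Property (P1) holds because $\pi_i$ is nondecreasing, and (P2) holds because $\pi_i(J)=1$. Lowering a level from $s$ to $s-1$ changes only the quote of the buyer with $n\mid s+i$, which gives (P3).

Run the mechanism of Theorem 1 or Theorem 2 and give buyer $i$ the good $\chi_i(p)$. This is jointly private. Under the stated supply, with probability at least $1-\beta$, the allocation is feasible and $D_j(p)\ge(1-\eta)C_j$ whenever $p_j>0$.

Define common prices $w_j=p_j/J$ and utilities $u_i=\max\{0,\max_j(v_{ij}-w_j)\}$. Since $v_{ij}\le u_i+w_j$, we have
$$\mathrm{OPT}\le\sum_iu_i+\sum_jw_jC_j.$$
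Every quote is within $1/K$ of the common price. So, at the common prices, buyer $i$ gets utility at least $u_i-2/K$ from her choice. The value of the allocation is the sum of these utilities and the prices, and hence is at least
$$\sum_iu_i-\frac{2n}K+\sum_jw_jD_j(p)\ \ge\ \sum_iu_i+(1-\eta)\sum_jw_jC_j-\gamma\ \ge\ (1-\eta)\mathrm{OPT}-\gamma.\qquad∎$$

The dependence on $\epsilon$ and $\eta$ in the first bound of Theorem 3 is optimal. Huang and Zhu [HZ18] prove lower bounds of this form for general packing problems. We include a direct proof for a single good.

**Theorem 6.** *Let $C\ge100$, $0<\eta\le1/1600$ and $\delta\le\epsilon/10$. Consider one good with supply $C$ and $n=2C$ buyers. Suppose that an $(\epsilon,\delta)$-jointly private mechanism returns, on every input, a feasible allocation of value at least $\mathrm{OPT}-\eta n$ with probability at least $9/10$. Then $C>1/(16\epsilon\eta)$.*

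*Proof.* Let $k=\lfloor\min\{1/\epsilon,C/100\}\rfloor\ge1$, and suppose that $\eta n\le k/4$. Let a set $W$ of $C+k$ buyers have value 1, and let the rest be null. When the mechanism succeeds, it serves at most $C$ buyers. It also leaves at most $5k/4$ buyers of $W$ unserved, which is at most a $1/80$ fraction of $W$.

Let $R$ be a uniformly random $k$-subset of $W$. Given success, Markov's inequality shows that at least half of $R$ is unserved with probability at most $1/40$. Let $E$ be the event that fewer than $C-k/2$ buyers of $W\setminus R$ are served. Then, for some fixed $R$, the event $E$ has probability at least $7/8$.

Now make the buyers of $R$ null. The optimum is still $C$, so $E$ has probability at most $1/10$. Fact 1 gives $7/8\le e\,(1/10+1/10)$, which is false.

Hence $2\eta C>k/4$, and so $16\eta C>\min\{1/\epsilon,C/100\}$. Since $16\eta C\le C/100$, it follows that $16\eta C>1/\epsilon$. ∎
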